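\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Entropy of the long-range Ising chain]{Fisher--Hartwig asymptotics for
the entropy of the critical long-range Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

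\begin{abstract}
We study the Shannon entropy $S_n$ of $n$ consecutive spins in the Ising chain
with couplings $|x-y|^{-1-\al}$, $0<\al<1$. We prove that at the critical point
the subextensive part of $S_n$, known as the excess entropy or predictive
information, diverges logarithmically, as predicted in the physics literature.
For $\al<1/2$ we obtain the expansion
$S_n=ns+\frac{\al^2}{8}\ln n+C_\al+O(n^{-\de})$, and we show that the formula for
the coefficient of the logarithm persists at $\al=1/2$. We also describe the
crossover to a bounded excess entropy above the critical temperature. The proof
reduces conditional mutual informations of spins to those of noisy block spins,
and then to Toeplitz determinants with a root-type singularity.
\end{abstract}
\maketitle

\section{Introduction}
Let $0<\al<1$, $\bt>0$, and set $J(x)=\bt|x|^{-1-\al}$ for $x\ne0$, $J(0)=0$.
For a finite set $\La\subset\Z$ and a field $h\in\mathbb R^\La$, let $\E_{\La,h}$
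be the expectation for the probability measure on $\{-1,1\}^\La$ proportional to
\begin{equation}\label{model}
\exp\Big(\frac12\sum_{x,y\in\La}J(x-y)\si_x\si_y+\sum_{x\in\La}h_x\si_x\Big).
\end{equation}
As $\La\uparrow\Z$, the zero-field measures converge to a stationary Gibbs
measure, with expectation $\E$. Dyson \cite{D} showed that this chain has a phase
transition at some $\bt_c\in(0,\infty)$. For $\bt\le\bt_c$ the Gibbs measure is
unique \cite{ADS}. Put
\[
G(x)=\E\si_0\si_x,\qquad \chi=\sum_{x\in\Z}G(x),\qquad \xi=\chi^{1/\al}.
\]
The length $\xi$ is finite for $\bt<\bt_c$ and infinite at $\bt_c$ \cite{ABF,DT}.

We are interested in the block entropy
\[
S_n=-\sum_{\si_1,\dots,\si_n}p(\si_1,\dots,\si_n)\ln p(\si_1,\dots,\si_n),
\qquad S_0=0,
\]
where $p$ is the marginal of the infinite chain. The difference
$s_n=S_{n+1}-S_n$ is the entropy of a spin given the $n$ preceding ones, and it
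decreases to the entropy rate $s$. The quantity
\begin{equation}\label{En}
E_n=S_n-ns=\sum_{k=0}^{n-1}(s_k-s)
\end{equation}
is the mutual information between $n$ consecutive spins and an adjacent half-line.
It is called the excess entropy, or the predictive information.

Grassberger \cite{G} proposed $E_\infty$ as a measure of the complexity of a
stationary sequence. Bialek, Nemenman and Tishby \cite{BNT} argued that $E_n$
diverges at critical points, typically as $\ln n$. Tchernookov and Nemenman
\cite{TN} suggested using this divergence as a universal order parameter, and
pointed out that the crossover from a bounded to a logarithmic $E_n$ had not been
studied even for equilibrium systems. Logarithms of this kind were found
numerically in the planar Ising model \cite{LG}, and by explicit calculation in
mean-field models \cite{CRS} and in a non-stationary Markov process \cite{TN}.

For Gaussian sequences the question is one about Toeplitz determinants. If the
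spectral density is $f$, the differential entropy of a block is
$\frac12\ln\det T_n(f)+\frac n2\ln2\pi e$, where $T_n(f)$ is the $n\times n$
Toeplitz matrix with symbol $f$. For root-type singularities of $f$ the
asymptotics were conjectured by Fisher and Hartwig \cite{FH} and proved by Widom
\cite{W}. In the simplest case there is an explicit formula \cite{BS}:
\begin{equation}\label{FH}
\det T_n\big(|1-e^{i\theta}|^{-\al}\big)
=\prod_{j=1}^{n}\frac{\Gamma(j)\Gamma(j-\al)}{\Gamma(j-\al/2)^2}
=\mathrm{const}\cdot n^{\al^2/4}\big(1+O(n^{-1})\big).
\end{equation}
See \cite{I,CK,FR} for the related theory of linear prediction and of Gaussian
entropy under long memory.

For the chain \eqref{model} there is no determinantal formula, and what was known
are upper bounds. The thermal area law of Wolf, Verstraete, Hastings and Cirac
\cite{WVHC} estimates the mutual information across a cut by the interaction
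energy across it. Kim, Kuwahara and Saito \cite{KKS} used it to prove boundedness
for long-range interactions under a clustering condition, which fails at $\bt_c$.
At $\bt_c$ the area law and the infrared bound give $E_n=O(\ln n)$. Conditional
mutual information in the chain \eqref{model} was recently discussed by Chen and
Grover \cite{CG}, who use in particular a high-temperature expansion. As far as we
know, neither a matching lower bound for $E_n$ nor an asymptotic formula has been
proved for any $\al$. Our first result is

\begin{theorem}\label{main}
Let $\bt=\bt_c$. If $0<\al<1/2$, there exist $C_\al\in\mathbb R$ and $\de>0$ such
that, as $n\to\infty$,
\begin{equation}\label{asS}
S_n=ns+\frac{\al^2}{8}\ln n+C_\al+O(n^{-\de}).
\end{equation}
If $0<\al\le1/2$, then
\begin{equation}\label{ass}
s_n-s=\frac{\al^2}{8n}\big(1+o(1)\big).
\end{equation}
\end{theorem}

The range $\al\le1/2$ is the one in which the critical scaling limits are known
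to be Gaussian \cite{AF,P}. The order of growth can be found for all $\al$.
From now on $\bt_c/2\le\bt\le\bt_c$, and $c$, $C$ and the constants in $O(\cdot)$
are positive and depend only on $\al$. We set
\[
\nu=\frac{1+\al}2,\qquad \ga=\frac{\al(1-\al)}2 .
\]

\begin{theorem}\label{order}
Let $0<\al<1$. Then
\begin{equation}\label{bounds}
s_n-s\le\frac Cn\quad(n\ge1),\qquad\qquad s_n-s\ge\frac cn\quad(1\le n\le c\,\xi),
\end{equation}
and $E_\infty-E_n\le C(\xi/n)^\ga$ for $\bt<\bt_c$. Consequently,
\[
c\ln\min(n,\xi)-C\le E_n\le C\ln\min(n,\xi)+C .
\]
\end{theorem}

\begin{remark}
The mutual information between two adjacent blocks of length $n$ is
$2S_n-S_{2n}=E_n+O(1)$. Thus the thermal area law fails at $\bt_c$, by exactly a
logarithm, for every decay exponent $1+\al\in(1,2)$.
\end{remark}

The next theorem gives the crossover with its exact coefficient.

\begin{theorem}\label{cross}
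If $0<\al<1/2$, then uniformly in $n\ge1$ and $\bt\in[\bt_c/2,\bt_c]$,
\[
E_n=\frac{\al^2}8\ln\min(n,\xi)+O(1).
\]
In particular, the mutual information between the two halves of the chain is
\begin{equation}\label{Einf}
E_\infty=\frac\al8\ln\frac1{\bt_c-\bt}+O(1),\qquad\bt\uparrow\bt_c .
\end{equation}
If $\al=1/2$, then $E_n=(\frac1{32}+o(1))\ln\min(n,\xi)$ as
$\min(n,\xi)\to\infty$.
\end{theorem}

\begin{remark}
For $1/2<\al<1$ the scaling limit is expected to be non-Gaussian, and we do not
prove that $n(s_n-s)$ converges in this range. We do not evaluate $s$ or $C_\al$,
and we do not consider $\bt>\bt_c$.
\end{remark}

A central limit theorem does not by itself give \eqref{asS}, because almost all
of the entropy is carried by the microscopic variables. We therefore work with a
second difference of $S_n$. Write $\si_A=(\si_x)_{x\in A}$. For three consecutive
intervals $A$, $B$, $D$ of $\Z$, the conditional mutual information is
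\begin{equation}\label{CMI}
I(\si_A;\si_D\,|\,\si_B)=S_{|A|+|B|}+S_{|B|+|D|}-S_{|B|}-S_{|A|+|B|+|D|}.
\end{equation}
We call $(A,B,D)$ a \emph{triple of scale $n$} if $|B|\ge n$ and
$A\cup B\cup D\subset[1,4n]$. Theorems \ref{main} and \ref{cross} are deduced in
Section \ref{secmain} from

\begin{theorem}\label{ratio}
Let $0<\al\le1/2$. There exist $\de\in(0,1)$ and a nonincreasing function $g$,
both depending only on $\al$, with $g(\ell)=O(\ell^{2\al-1})$ and $g(\ell)\to0$
as $\ell\to\infty$, such that for every triple of scale $n$,
\begin{equation}\label{asI}
I(\si_A;\si_D\,|\,\si_B)=\frac{\al^2}8
\ln\frac{(|A|+|B|)(|B|+|D|)}{|B|\,(|A|+|B|+|D|)}+O\big(\eta(n)^\de\big),
\end{equation}
where $\eta(n)=g(\sqrt n)+n/\xi$.
\end{theorem}

The main step is in Section \ref{secred}. We show there, for all $0<\al<1$, that
the spins in \eqref{CMI}, including those on which we condition, may be replaced
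by noisy block sums. The number of blocks depends on the required accuracy but not
on $n$. The same reduction applies to a Gaussian chain whose entropies are given
by \eqref{FH}. In Section \ref{secblock} we prove that for $\al\le1/2$ the noisy
block sums of the two chains have nearly the same entropies.

The reduction rests on a conditional form of the area law \cite{WVHC}, applied to
the effective interaction left after the unobserved spins are summed out. We
control that interaction by the inequality of Ding, Song and Sun \cite{DSS}, which
was used to bound Hessians of effective potentials in \cite{BD}. The idea of
weakening correlations by conditioning on a noisy linear observation is known from
stochastic localization, see \cite{EM}.

\section{Correlation inequalities. The Gaussian chain}\label{secprel}
We write $\br x=1+|x|$, $\si(f)=\sum_xf_x\si_x$, $\si(K)=\sum_{x\in K}\si_x$,
$\La_\ell=[-\ell,\ell]\cap\Z$, and $G_\La(x,y)=\E_{\La,0}\si_x\si_y$. The letters
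$J$ and $G$ also denote the corresponding convolution operators. We use the
following known results.

\begin{enumerate}
\item[(a)] For every finite $\La$ and every real field $h$, of arbitrary signs,
\begin{equation}\label{dss}
0\le\Cov_{\La,h}(\si_x,\si_y)\le G_\La(x,y)\le G(x-y).
\end{equation}
These are the FKG, Ding--Song--Sun \cite{DSS} and Griffiths inequalities.

\item[(b)] $G(x)$ is nonincreasing in $|x|$, and by the infrared bound
(see \cite{AF} and \cite{P}),
\begin{equation}\label{ir}
G(x)\le C\br x^{\al-1}.
\end{equation}

\item[(c)] (Simon--Lieb inequality; see \cite{DT}.) For $z\notin\La_\ell$,
\[
G(z)\le\sum_{x\in\La_\ell,\,y\notin\La_\ell}G_{\La_\ell}(0,x)J(x-y)G(z-y).
\]
At $\bt_c$ the sum
$\varphi(\ell)=\sum_{x\in\La_\ell,\,y\notin\La_\ell}G_{\La_\ell}(0,x)J(x-y)$
is at least $1$ for all $\ell$.

\item[(d)] In zero field the joint cumulants $U_{2k}$ of the spins satisfy
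$(-1)^{k-1}U_{2k}\ge0$ \cite{S}, and $|U_4|$ is nondecreasing in each coupling
\cite{CJN}. Moreover \cite{A},
\begin{equation}\label{tree}
|U_4(x_1,x_2,x_3,x_4)|\le2\sum_z\prod_{j=1}^4G(x_j-z).
\end{equation}

\item[(e)] (Panis \cite{P}, improved tree diagram bound.) If $\al=1/2$,
$\bt=\bt_c$, and the $x_j$ are at mutual distances at least $L$, then the factor
$2$ in \eqref{tree} can be replaced by $C/\psi(\sum_{|x|\le L}G(x)^2)$, where
$\psi(t)\to\infty$ as $t\to\infty$.
\end{enumerate}

Let $\|\cdot\|_p$ be the $L^p$ norm of a random variable. By \eqref{ir} and
$U_4\le0$, for every interval $K$ and every summable $f\ge0$,
\begin{equation}\label{mom}
\|\si(K)\|_2\le C|K|^\nu,\qquad \|\si(f)\|_4\le3^{1/4}\|\si(f)\|_2 .
\end{equation}
We often use the identities $2\nu=1+\al$ and $\nu-\al=1-\nu$.

The following lower bounds are essentially known (cf.\ \cite{P}).

\begin{lemma}\label{lower}
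For $1\le\ell\le\xi$ we have $\sum_xG_{\La_\ell}(0,x)\ge c\ell^\al$. For
$|x|\le c\,\xi$ we have $G(x)\ge c\br x^{\al-1}$.
\end{lemma}

\begin{proof}
If $\varphi(\ell)\le1/2$, then $\bt<\bt_c$, and summing (c) over $z$ gives
$\chi\le C\ell^\al+\chi/2$. Hence $\varphi(\ell)>1/2$ for $\ell<c\,\xi$. Let
$d(x)=\ell+1-|x|$, so that $\sum_{y\notin\La_\ell}J(x-y)\le Cd(x)^{-\al}$. By
\eqref{ir}, the sites with $d(x)\le\varrho\ell$, $\varrho\le1/2$, contribute at
most $C\varrho^{1-\al}$ to $\varphi(\ell)$. For a small fixed $\varrho$ we obtain
$1/4\le C(\varrho\ell)^{-\al}\sum_xG_{\La_\ell}(0,x)$. The last sum is at least
$1$ and is nondecreasing in $\ell$, so the first bound extends to $\ell\le\xi$.

Now take $\ell=K|x|$ with a large fixed integer $K$. By \eqref{ir}, the sites
$|y|<|x|$ account for at most half of the lower bound $c\ell^\al$ for
$\sum_{|y|\le\ell}G(y)$. By monotonicity the others contribute at most
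$2\ell G(x)$. This gives the second bound.
\end{proof}

\begin{lemma}\label{field}
Let $u=(u_y)$ be a random sequence which vanishes outside an interval or half-line
$A$, and let $\|u(K)\|_2\le\lambda|K|^{\mu}$ for all intervals $K$, where
$0<\mu\le\nu$. Then for $x\notin A$,
\[
\|(Ju)_x\|_2\le C\lambda\,\dist(x,A)^{\mu-2\nu}.
\]
\end{lemma}

\begin{proof}
Let $d=\dist(x,A)$, and let $u^{(i)}$ be the sum of $u$ over the $i+1$ sites of
$A$ nearest to $x$ (over all of $A$ if $i\ge|A|$). Summation by parts gives
$(Ju)_x=-\sum_{i\ge0}\nabla J(d+i)\,u^{(i)}$, where $\nabla$ is the forward
difference. It remains to use
\begin{equation}\label{Jreg}
|\nabla^jJ(x)|\le Cx^{-1-\al-j},\qquad x\ge1,\quad j=0,1,2.\qedhere
\end{equation}
\end{proof}

We now introduce the Gaussian chain. For $a\in[c,C]$, let $\si^*$ be the centered
stationary Gaussian sequence whose covariance $G^*$ has symbol
$a|1-e^{i\theta}|^{-\al}$. For $x\neq0$, let $-J^*(x)$ be the Fourier coefficient
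of the reciprocal symbol, and put $J^*(0)=0$. The Fourier coefficients of
$|1-e^{i\theta}|^{-2d}$, $|d|<1/2$, are \cite{H}
\[
\frac{\Gamma(1-2d)\sin\pi d}{\pi}\,\frac{\Gamma(x+d)}{\Gamma(x+1-d)},\qquad x\ge1 .
\]
Taking $d=\mp\al/2$, we see that $J^*(x)>0$ for $x\ne0$, that $J^*$ satisfies
\eqref{Jreg}, and that
\begin{equation}\label{Gstar}
G^*(x)=a\,c_*|x|^{\al-1}\big(1+O(|x|^{-1})\big),\qquad c_*=c_*(\al)>0 .
\end{equation}
The reciprocal symbol vanishes at $\theta=0$, so its zeroth coefficient is
$J_0=\sum_xJ^*(x)$. Consider the weight \eqref{model} with $J^*$ in place of $J$,
and with real spins having the single-site measure $e^{-J_0\si_x^2/2}d\si_x$.
Its covariance does not depend on $h$. It equals $J_0^{-1}$ times the Green
function of the random walk with step distribution $J^*/J_0$, killed on leaving
$\La$. It is therefore nonnegative and increases to $G^*$ as $\La\uparrow\Z$.

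Thus $\si^*$ is also a limit of finite ferromagnets which satisfy \eqref{dss},
\eqref{ir} and \eqref{Jreg}. The next section uses only these properties.

\section{Reduction to block spins}\label{secred}
In this section $0<\al<1$, and $\si$ is either the Ising chain or the Gaussian
chain. All the noise variables $Z$, $Z_j$ are standard Gaussian and independent of
everything else.

\begin{lemma}[Conditional area law]\label{area}
Let $A$, $D$ be finite intervals at distance $r\ge1$, and let $B$ be a finite set
disjoint from them. Let $Y=T\si_A+Z$ for a matrix $T$, or let $Y$ be constant.
Suppose that for every interval $K\subset A$,
\begin{equation}\label{hyp}
\|\si(K)-\E(\si(K)\,|\,Y)\|_2\le\lambda|K|^{\nu-\ga}.
\end{equation}
Then $I(\si_A;\si_D\,|\,\si_B,Y)\le C\lambda r^{-\ga}$.
\end{lemma}

\begin{proof}
Let $p$ be the joint density of $(\si_A,\si_B,\si_D)$. Given $(\si_B,Y)$, let $P$
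be the conditional law of $(\si_A,\si_D)$, let $Q$ be the product of its two
marginals, and let $(\si'_A,\si'_D)$ be a second, conditionally independent sample
from $P$. Put
\[
\Delta=\ln\frac{p(\si_A,\si_B,\si_D)\,p(\si'_A,\si_B,\si'_D)}
{p(\si'_A,\si_B,\si_D)\,p(\si_A,\si_B,\si'_D)} .
\]
For fixed $(\si_B,Y)$, the function $\ln(dP/dQ)$ differs from $\ln p$ by a
function of $\si_A$ plus a function of $\si_D$. These cancel in $\Delta$.
Denoting relative entropy by $H(\cdot\|\cdot)$, we obtain
\begin{equation}\label{sym}
\tfrac12\E\Delta=\E\big[H(P\|Q)+H(Q\|P)\big]\ge I(\si_A;\si_D\,|\,\si_B,Y).
\end{equation}

Let $u=\si_A-\si'_A$ and $v=\si_D-\si'_D$, extended by zero. In a finite volume
$\La$, the logarithm of the marginal density on $A\cup B\cup D$ consists of the
pair energy of this set, single-site terms, and $\ln\mathcal Z(h)$. Here
$\mathcal Z(h)$ is the partition function of the remaining sites in the field
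$h=J\si_A+J\si_B+J\si_D$. The Hessian of $\ln\mathcal Z(h)$ is a covariance matrix
to which \eqref{dss} applies. We integrate it over the parallelogram with sides
$Ju$ and $Jv$, and let $\La\uparrow\Z$. This gives
\begin{equation}\label{Delta}
|\Delta|\le|u\cdot Jv|+\sum_{x\notin A,\;y\notin D}|(Ju)_x|\,G(x-y)\,|(Jv)_y| .
\end{equation}
The pairs $(\si_A,Y)$ and $(\si_A',Y)$ have the same law, and so do $\si_D$ and
$\si'_D$. Hence for every interval $K$,
\[
\|u(K)\|_2\le2\lambda|K|^{\nu-\ga},\qquad\|v(K)\|_2\le C|K|^\nu .
\]

Let $u^{(i)}$, $v^{(j)}$ be the partial sums starting from the facing endpoints of
$A$ and $D$. Then $u\cdot Jv=\sum_{i,j\ge0}\nabla^2J(r+i+j)u^{(i)}v^{(j)}$, and so
\[
\E|u\cdot Jv|\le C\lambda\sum_{i,j\ge0}(r+i+j)^{-3-\al}\br i^{\nu-\ga}\br j^{\nu}
\le C\lambda r^{-\ga}.
\]
By Lemma \ref{field}, the expectation of the second term in \eqref{Delta} is at
most
\[
C\lambda\sum_{e,e'}\sum_{x,y\in\Z}\br{x-e}^{-\nu-\ga}\br{x-y}^{\al-1}\br{y-e'}^{-\nu},
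\]
where $e$ runs over the endpoints of $A$, and $e'$ over those of $D$. Recall that
$\sum_y\br{x-y}^{-p_1}\br y^{-p_2}\le C\br x^{1-p_1-p_2}$ if $p_1,p_2<1<p_1+p_2$.
The sum over $y$ is therefore $O(\br{x-e'}^{\nu-1})$. Since $\nu+\ga<1$, the sum
over $x$ is then $O(\br{e-e'}^{-\ga})=O(r^{-\ga})$.
\end{proof}

Let $A$ be a finite interval and $\ell\ge1$ an integer. Choose consecutive blocks
$K_1,\dots,K_N\subset A$ of $\ell$ sites each, which leave at most $2\ell$ sites of
$A$ uncovered; $N=0$ is allowed. We call the vector
\[
Y=\big(\ell^{-\nu}\si(K_j)+Z_j\big)_{j=1}^N
\]
an \emph{$\ell$-observation} of $A$.

\begin{lemma}\label{obs}
An $\ell$-observation satisfies \eqref{hyp} with $\lambda=C\ell^\ga$.
\end{lemma}

\begin{proof}
If $|K|\le\ell$, use $\|\si(K)\|_2\le C|K|^\nu$. Otherwise $K$ consists of
$m\le|K|/\ell$ whole blocks and at most two intervals of length at most $4\ell$.
Estimate $\si(K)$ by the sum of $\ell^\nu Y_j$ over the whole blocks. As
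$\ga\le\al/2$, the $L^2$ error is at most
\[
C\ell^\nu+\ell^\nu m^{1/2}\le C|K|^\nu(\ell/|K|)^{\al/2}
\le C\ell^\ga|K|^{\nu-\ga}.\qedhere
\]
\end{proof}

Now let $(A,B,D)$ be a triple of scale $n$, let $1\le M\le\sqrt n$, and put
\[
\ell_1=\lceil n/M\rceil,\qquad\ell_2=\lceil n/M^2\rceil .
\]
Let $Y_A$, $Y_D$ be $\ell_1$-observations of $A$, $D$ whose blocks avoid the
$\ell_1$ sites nearest to $B$. Let $Y_B$ be an $\ell_2$-observation of $B$. There
are at most $4M^2$ blocks altogether.

\begin{proposition}\label{reduce}
$I(\si_A;\si_D\,|\,\si_B)=I(Y_A;Y_D\,|\,Y_B)+O(M^{-\ga})$.
\end{proposition}

\begin{proof}
By the chain rule,
\[
I(\si_A;\si_D|\si_B)=I(Y_A;Y_D|\si_B)+I(Y_A;\si_D|\si_B,Y_D)
+I(\si_A;\si_D|\si_B,Y_A).
\]
The middle term on the right is at most $I(\si_A;\si_D|\si_B,Y_D)$. By Lemmas
\ref{area} and \ref{obs}, the last two terms are $O((\ell_1/n)^\ga)=O(M^{-\ga})$.

Next, $I(Y_A;Y_D|\si_B)=I(Y_A;Y_D|\si_B,Y_B)$. Expanding $I(Y_A;Y_D,\si_B|Y_B)$ in
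the two possible orders, we find
\[
I(Y_A;Y_D|\si_B)-I(Y_A;Y_D|Y_B)=I(Y_A;\si_B|Y_B,Y_D)-I(Y_A;\si_B|Y_B).
\]
Let $A'$, $D'$ be the unions of the blocks of $Y_A$, $Y_D$. Each of the two terms
on the right is nonnegative and at most
\[
I(\si_B;Y_A,Y_D|Y_B)\le I(\si_B;\si_{A'}|Y_B)+I(\si_B;\si_{D'}|\si_{A'},Y_B).
\]
The intervals $A'$, $D'$ are at distance greater than $\ell_1$ from $B$. We apply
Lemmas \ref{area} and \ref{obs} again, with $B$ as the observed interval, and
obtain the bound $C(\ell_2/\ell_1)^\ga=O(M^{-\ga})$.
\end{proof}

\section{The order of growth. Proof of Theorem \ref{order}}
Let $A$, $B$, $D$ be consecutive intervals with $|B|=n$. By \eqref{CMI},
\begin{equation}\label{limD}
I(\si_A;\si_D\,|\,\si_B)=\sum_{k=n}^{n+|A|-1}(s_k-s_{k+|D|})
\ \nearrow\ E_{n+|A|}-E_n\qquad\text{as }|D|\to\infty .
\end{equation}

Take $|A|=n$, and let $Y=n^{-\nu}\si(A)+Z$. The information $I(Y;\si_D|\si_B)$ is
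at most $I(Y;\si_A)\le\frac12\ln\E Y^2\le C$. By Lemmas \ref{area} and \ref{obs},
$I(\si_A;\si_D|\si_B,Y)\le C$. The sum of the two is $I(\si_A;\si_D|\si_B)$, and so
\[
n(s_{2n-1}-s)\le E_{2n}-E_n\le C .
\]
This proves the first inequality in \eqref{bounds}.

If $\bt<\bt_c$, then
$\|\si(K)\|_2\le\min(C|K|^\nu,\chi^{1/2}|K|^{1/2})\le C\xi^\ga|K|^{\nu-\ga}$.
Lemma \ref{area} with a constant $Y$ bounds \eqref{limD} by $C(\xi/n)^\ga$ for
all $|A|$ and $|D|$. Hence $E_\infty-E_n\le C(\xi/n)^\ga$.

For the lower bound, take $|A|=|D|=L=Kn$, where the integer $K$ is fixed below.
Put $X_A=L^{-\nu}\si(A)$ and $X_D=L^{-\nu}\si(D)$. If $3L\le c\,\xi$, Lemma
\ref{lower} gives $\E X_AX_D\ge c_1>0$, with $c_1$ independent of $K$.

Conditioning on $\si_B$ amounts to deleting the sites of $B$ and adding the field
$J\si_B$. In zero field the mean of $X_A$ vanishes. Integrating \eqref{dss} from
zero field, and using $G1_A\le CL^\al$, we obtain
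\[
|\E(X_A|\si_B)|\le CL^{\al-\nu}\sum_{x\notin B}|(J\si_B)_x| .
\]
Let $d=\dist(x,B)$. The norm $\|(J\si_B)_x\|_2$ is at most $Cd^{-\nu}$ by Lemma
\ref{field}, and at most $Cn^\nu d^{-1-\al}$ because $G\ge0$. Summing over $x$ gives
$\|\E(X_A|\si_B)\|_2\le CK^{\nu-1}$, and similarly for $X_D$. We can therefore fix
$K$ so that $\E\Cov(X_A,X_D|\si_B)\ge c_1/2$.

Let $P$ be the law of $(\si_A,\si_B,\si_D)$. Let $Q$ be the law with the same
marginals on $A\cup B$ and $B\cup D$ under which $\si_A$, $\si_D$ are independent
given $\si_B$. The fourth moments of $X_A$, $X_D$ are bounded by \eqref{mom}. By the
Cauchy--Schwarz and Pinsker inequalities,
\[
\frac{c_1}2\le\int X_AX_D\,(dP-dQ)\le C\|P-Q\|_{\mathrm{TV}}^{1/2}
\le C\,I(\si_A;\si_D|\si_B)^{1/4}.
\]
By \eqref{limD}, the last mutual information is at most $Kn(s_n-s)$. This proves
the second inequality in \eqref{bounds}. The bounds for $E_n$ follow from
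\eqref{En}. \qed

\section{Asymptotic analysis of the block spins}\label{secblock}
From now on $0<\al\le1/2$.

\subsection{Cumulants}
For $f\ge0$ of finite support, let
\[
\cU(f)=\sum_{x_1,\dots,x_4}|U_4^{\bt_c}(x_1,\dots,x_4)|\,f_{x_1}f_{x_2}f_{x_3}f_{x_4},
\qquad
g(\ell)=\frac1\ell+\sup_{m\ge\ell}\frac{\cU(1_{\La_m})}{m^{4\nu}},
\]
where $U_4^{\bt_c}$ refers to the infinite critical chain. This is the function $g$
of Theorem \ref{ratio}. Indeed, $(G1_{\La_m})(z)\le Cm(m+|z|)^{\al-1}$, so that
\eqref{tree} gives $\cU(1_{\La_m})\le Cm^{4\al+1}$ and $g(\ell)\le C\ell^{2\al-1}$.

Let us check that $g(\ell)\to0$ when $\al=1/2$ as well. The quadruples having two
points closer than $L$ contribute at most
$CL^{1/2}\sum_z(G1_{\La_m})(z)^3\le CL^{1/2}m^{5/2}$ to $\cU(1_{\La_m})$. By Lemma
\ref{lower}, $\sum_xG(x)^2=\infty$ at $\bt_c$. Hence by (e) the remaining
quadruples contribute at most $\ep_Lm^3$, where $\ep_L\to0$ as $L\to\infty$. As
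$4\nu=3$, the claim follows.

The next lemma follows Newman's use of the Lee--Yang theorem \cite{N}.

\begin{lemma}\label{cum}
Let $f\ge0$ be supported in $\La$, with $\cU(f)\le1$. For complex $h$ with
$|h_x|\le f_x$,
\[
\E_{\La,0}\,e^{\si(h)}=\exp\big(\tfrac12h\cdot G_\La h+\Phi(h)\big),\qquad
|\Phi(h)|\le\cU(f),
\]
where $\Phi$ is an absolutely convergent power series. The same estimate holds for
the infinite chain.
\end{lemma}

\begin{proof}
By the Lee--Yang and Hadamard theorems,
$\E_{\La,0}e^{z\si(f)}=\prod_j(1+b_jz^2)$ with $b_j>0$. Comparing the coefficients
of $z^4$ in the logarithms and using (d), we get $\sum_jb_j^2\le\cU(f)/12$. All
cumulants of a given order have the same sign. Hence the sum of the moduli of the
terms of degree $2k$ in the cumulant expansion at $h$ is at most its value at $f$,
which is $k^{-1}\sum_jb_j^k\le k^{-1}(\cU(f)/12)^{k/2}$ for $k\ge2$. Summing over
$k\ge2$ gives the bound. For the infinite chain, let $\La\uparrow\Z$.
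\end{proof}

\subsection{Linear response}
We now show that, after averaging, the Simon--Lieb inequality is almost an
equality. (For a related approach to mean-field behaviour, see \cite{DP}.) Fix an
integer $\ell$ with $1\le\ell\le\xi$ and $g(\ell)\le1$. Put $\La=\La_\ell$,
$d(x)=\ell+1-|x|$, and $f=1_\La/|\La|$. Define the even function
\[
k(y)=-f_y\quad(y\in\La),\qquad
k(y)=\sum_{x\in\La}(G_\La f)_x\,J(x-y)\quad(y\notin\La),
\]
and let $b=\bt\sum_x(G_\La f)_x$. We have $0\le G_\La f\le C\ell^{\al-1}$. Using
also Lemma \ref{lower} in the translates of $\La_{\lfloor\ell/2\rfloor}$ contained
in $\La$, we obtain
\begin{equation}\label{k}
c\ell^\al\le b\le C\ell^\al,\qquad\sum_y|k(y)|\le C,\qquad
k(y)=\frac b{|y|^{1+\al}}\Big(1+O\Big(\frac\ell{|y|}\Big)\Big)\quad(|y|>2\ell).
\end{equation}

\begin{lemma}\label{resp}
With $\de_0=(1-\nu)/8$, we have
$\|\E(\si(k)\,|\,\si_{\Z\setminus\La})\|_2\le Cg(\ell)^{\de_0}\ell^{\nu-1}$.
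\end{lemma}

\begin{proof}
By the Gibbs property, the conditional expectation equals $-\Psi(h)$, where
\[
\Psi(h)=\E_{\La,h}\si(f)-f\cdot G_\La h,\qquad h_x=\sum_{y\notin\La}J(x-y)\si_y .
\]
We have $\Psi(0)=0$, and $|\partial\Psi/\partial h_x|\le(G_\La f)_x\le C\ell^{\al-1}$
by \eqref{dss}. Lemma \ref{field} and \eqref{mom} give $\|h_x\|_4\le Cd(x)^{-\nu}$.

Let $\varrho=g(\ell)^{1/8}$. Put $h'_x=h_x$ if $d(x)>\varrho\ell$, and $h'_x=0$
otherwise. The preceding bounds give
\begin{equation}\label{cut}
\|\Psi(h)-\Psi(h')\|_4\le C\varrho^{1-\nu}\ell^{\nu-1},\qquad
\|\Psi(h')\|_4\le C\ell^{\nu-1}.
\end{equation}
Let $F=|h'|+\ell^{1-\nu}f$. Then $\|F_x\|_4\le C(\varrho\ell)^{-\nu}$, and by
H\"older's inequality
\[
\E\,\cU(F)\le C\varrho^{-4}g(\ell)=Cg(\ell)^{1/2}.
\]
On the event $\cU(F)\le1$, Lemma \ref{cum} applies to $h'+zf$ for
$|z|\le\ell^{1-\nu}$, and $\Psi(h')=\partial_z\Phi(h'+zf)|_{z=0}$. Cauchy's
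estimate gives $|\Psi(h')|\le\ell^{\nu-1}\cU(F)\le\ell^{\nu-1}\cU(F)^{1/2}$ there.
The complementary event has probability at most $Cg(\ell)^{1/2}$, and on it we use
the second bound in \eqref{cut}. Altogether
$\|\Psi(h')\|_2\le Cg(\ell)^{1/8}\ell^{\nu-1}$. The first bound in \eqref{cut}
completes the proof.
\end{proof}

\subsection{The covariance}
Let $\eta=\eta(n)=g(\sqrt n)+n/\xi$, and note that $\eta\ge n^{-1/2}$. For
sufficiently spread-out couplings the pointwise asymptotics of the critical
two-point function were found by Chen and Sakai \cite{CS}. For the couplings
\eqref{model} we prove the averaged statement that we need.

\begin{proposition}\label{cov}
There exist $\eta_0>0$ and $\de_2\in(0,1)$, depending only on $\al$, with the
following property. If $\eta\le\eta_0$, the amplitude $a=a(n,\bt)\in[c,C]$ of the
Gaussian chain can be chosen so that for all intervals $K,K'\subset[1,4n]$,
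\[
|\E\si(K)\si(K')-\E\si^*(K)\si^*(K')|\le C\eta^{\de_2}n^{2\nu}.
\]
\end{proposition}

\begin{proof}
For a function $w$ on $\mathbb R$ put $\|w\|=\sup|w|+\sup|w'|$,
$w_n(x)=w(x/n)$, and
\[
\cG(w)=n^{-\al}\sum_xG(x)w_n(x),\qquad
\cL w(t)=\int_{\mathbb R}\frac{w(t+\tau)-w(t)}{|\tau|^{1+\al}}\,d\tau .
\]
Let $\omega_R(t)=(1+|t|/R)^{-1-\al}$. By \eqref{ir},
\begin{equation}\label{om}
\cG(\omega_R)\le CR^\al,\qquad R\ge1 .
\end{equation}
We will show that $\cG$ is approximately a multiple of the fundamental solution of
$\cL$.

\emph{Step 1: an approximate equation.} Take $\ell=\lceil\eta^{\de_0/2}n\rceil$
and $\ep=\ell/n$. Then $\sqrt n\le\ell\le n\le\xi$, $g(\ell)\le\eta$, and
$\eta^{\de_0/2}\le\ep\le2\eta^{\de_0/2}$. Let $w\in C^1$ be supported in $[-R,R]$,
$R\ge1$. We evaluate
\[
\Xi=n^{-\al}\,\E\,\si(k)\si(w_n)=n^{-\al}\sum_xG(x)\,(k*w_n)(x)
\]
in two ways.

First split $w_n$ into its parts outside and inside $\La$. By Lemma \ref{resp},
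the outer part contributes at most
$Cn^{-\al}\eta^{\de_0}\ell^{\nu-1}(Rn)^\nu\|w\|$. For the inner part, we have
$\sum_{z\in\La}|(k*G)(z)|\le C\ell^\al$ by \eqref{k}, and $w_n=w(0)+O(\ep\|w\|)$ on
$\La$. Thus
\begin{equation}\label{Xi1}
\Xi=a_1w(0)+O\big((\ep+\eta^{\de_0}\ep^{\nu-1})R\|w\|\big),
\end{equation}
where $a_1=O(\ep^\al)$ does not depend on $w$.

On the other hand, with $t=x/n$ and $\mu=\sum_yk(y)$, we claim that
\begin{equation}\label{Xi2}
(k*w_n)(x)=\mu w(t)+bn^{-\al}\cL w(t)+O\big(\ep\|w\|\omega_R(t)\big).
\end{equation}
To see this, compare $\sum_yk(y)(w(t+y/n)-w(t))$ with the integral
$bn^{-\al}\cL w(t)$, assigning to each $y$ the cell of length $1/n$ centered at
$y/n$. There are three errors. The terms and cells with $|y|\le2\ell$ contribute
$O(\ep\|w\|)$. For $|y|>2\ell$, the weight of the cell differs from $k(y)$ by
$O(\ell^{1+\al}|y|^{-2-\al})$, while the increment of $w$ is at most $\|w\||y|/n$;
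the sum is $O(\ep\|w\|)$. Finally, the oscillation of $w$ within these cells
contributes $O(\|w\|/n)$. This proves \eqref{Xi2} for $|t|\le4R$. For $|t|>4R$
the first error is absent. The other two involve only $O(Rn)$ values of $y$, all of
order $n|t|$, and so they total $O(\ep R\|w\||t|^{-1-\al})$.

We insert \eqref{Xi2} into $\Xi$, compare with \eqref{Xi1}, and divide by
$bn^{-\al}$, which is of order $\ep^\al$. With $\de_1=(1-\al)\de_0/2$, this gives
\begin{equation}\label{eq}
|\cG(\cL w)+m\,\cG(w)+a_0w(0)|
\le C(\ep^{1-\al}+\eta^{\de_0}\ep^{-1})R\|w\|\le C\eta^{\de_1}R\|w\|,
\end{equation}
where $m$ and $a_0=O(1)$ do not depend on $w$.

\emph{Step 2: the coefficient $m$ is small.} Fix a smooth $\vartheta\ge0$ which is
supported in $[-1,1]$ and equals $1$ on $[-1/2,1/2]$. In \eqref{eq} take
$w=\vartheta(\cdot/R)$ and $R=\eta^{-\de_1}$. Then $|\cL w|\le CR^{-\al}\omega_R$,
so that $\cG(\cL w)=O(1)$. Since $Rn\le n/\eta\le\xi$, Lemma \ref{lower} gives
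$\cG(w)\ge cR^\al$. Hence $|m|\le C\eta^{\al\de_1}$. For general $w$ and $R$,
\eqref{eq} now reads
\begin{equation}\label{eq2}
|\cG(\cL w)+a_0w(0)|\le C\eta^{\al\de_1}R\|w\| .
\end{equation}

\emph{Step 3: inversion of $\cL$.} Let $\phi$ be smooth and supported in $[-5,5]$,
and let $W=|\cdot|^{\al-1}*\phi$. By the Fourier transform, $\cL W=-c_0\phi$ with
$c_0=c_0(\al)>0$. Moreover, $|W^{(j)}(t)|\le C\|\phi\|\br t^{\al-1-j}$ for
$j=0,1$. For $R\ge5$ write $W=w+V$, where $w=\vartheta(\cdot/R)W$. Then
$|V|\le CR^{\al-1}\|\phi\|$ and $|V'|\le CR^{\al-2}\|\phi\|$, whence
$|\cL V|\le C\|\phi\|/R$. For $|t|\ge2R$ we have
$|\cL V|=|\cL w|\le CR^\al|t|^{-1-\al}\|\phi\|$. Thus
$|\cL V|\le CR^{-1}\|\phi\|\omega_R$ everywhere. By \eqref{om} and \eqref{eq2},
\[
|c_0\cG(\phi)-a_0W(0)|\le C\big(R^{\al-1}+\eta^{\al\de_1}R\big)\|\phi\| .
\]
Taking $R=5\eta^{-\al\de_1/2}$, we obtain, with $a'=a_0/c_0$ and some
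$\de'=\de'(\al)>0$,
\begin{equation}\label{weak}
\Big|\cG(\phi)-a'\int|t|^{\al-1}\phi(t)\,dt\Big|\le C\eta^{\de'}\|\phi\| .
\end{equation}
The choice $\phi=\vartheta$ and Lemma \ref{lower} show that $a'\ge c$ if $\eta_0$
is small enough. We set $a=a'/c_*$, with $c_*$ from \eqref{Gstar}.

Let $0\le j\le4n$. We enclose the indicator of $[-j/n,j/n]$ between two smooth
functions with values in $[0,1]$ and with norms $O(\eta^{-\de'/2})$, which differ
on a set of length $O(\eta^{\de'/2})$. As $G\ge0$, \eqref{weak} gives
\[
\sum_{|x|\le j}G(x)=\frac{2a'}\al\,j^\al+O(\eta^{\de_2}n^\al),\qquad
\de_2=\al\de'/2 .
\]
By \eqref{Gstar}, the same formula holds for $G^*$ with an error $O(1)$, which is
$O(\eta^{\de_2}n^\al)$ because $\eta\ge n^{-1/2}$. Now the variance of a sum of $i$
consecutive spins is $\sum_{j=0}^{i-1}\sum_{|x|\le j}G(x)$. Also,
$\E\si(K)\si(K')$ is a combination of four such variances, with $i\le4n$ and
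coefficients $\pm1/2$. The proposition follows.
\end{proof}

\subsection{The entropy}
Let $Y=X+Z\in\mathbb R^N$ be any subvector of the vector $(Y_A,Y_B,Y_D)$ of
Proposition \ref{reduce} for the Ising chain. Let $\Sigma$ be the covariance matrix
of $X$. Thus $N\le4M^2$ and $\operatorname{tr}\Sigma\le CM^2$.

\begin{lemma}\label{ent}
If $M^{24}\eta\le c$, the differential entropy of $Y$ equals
\[
\tfrac12\ln\det\big(2\pi e(1+\Sigma)\big)+O(M^{24}\eta+M^{-4}).
\]
\end{lemma}

\begin{proof}
Let $p$ be the density of $Y$, and $q$ the centered Gaussian density with the same
covariance $1+\Sigma$. The difference of their entropies is
$H(p\|q)=\E\ln(p/q)(Y)\ge0$, so an upper bound for it suffices.

Let $T=M^4$ and $F(t)=e^{-t\cdot\Sigma t/2}\,\E e^{t\cdot X}$, $t\in\mathbb C^N$.
If $|t|\le2T$, then $t\cdot X=\si(h)$ with $|h|\le f=2T\ell_2^{-\nu}1_{[1,4n]}$,
because the blocks are disjoint. Here $\cU(f)\le CT^4M^8g(4n)\le CM^{24}\eta$. By
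Lemma \ref{cum},
\[
|F(t)|\le\exp(CM^{24}\eta),\qquad|t|\le2T .
\]
Let $|y|\le T$ and $u=(1+\Sigma)^{-1}y$, so that $|u|\le T$. Fourier inversion
along the contour $t=u+i\zeta$, $\zeta\in\mathbb R^N$, gives
\[
\frac{p(y)}{q(y)}=\frac{\det(1+\Sigma)^{1/2}}{(2\pi)^{N/2}}
\int F(u+i\zeta)\,e^{-\zeta\cdot(1+\Sigma)\zeta/2}\,d\zeta .
\]
For $|\zeta|>T$ we use $|F(u+i\zeta)|\le F(u)e^{\zeta\cdot\Sigma\zeta/2}$. Since
$\det(1+\Sigma)\le e^{CM^2}$ and $\mathbb P(|Z|>T)\le2^{N/2}e^{-T^2/4}$, we obtain
\[
\ln\frac{p(y)}{q(y)}\le CM^{24}\eta+e^{CM^2-M^8/4}\le C(M^{24}\eta+M^{-4}),
\qquad|y|\le T .
\]
For $|y|>T$, the bound $p\le(2\pi)^{-N/2}$ gives $\ln(p/q)\le CM^2+|y|^2$. By
\eqref{mom}, $\E|Y|^4\le CM^4$. This region therefore contributes at most
$CM^4/T^2=CM^{-4}$.
\end{proof}

\section{Conditional mutual information. Proof of Theorem \ref{ratio}}
By \eqref{limD} and \eqref{bounds}, the left-hand side of \eqref{asI} is bounded,
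and so is the logarithm on the right. We may therefore assume that $\eta$ is small.
Take $M=\eta^{-\de_2/25}$. Then $M\le\sqrt n$ and $M^{24}\eta\le\eta^{1/25}$.

Let $\si^*$ be the Gaussian chain of Proposition \ref{cov}, and let $Y_A^*$,
$Y_B^*$, $Y_D^*$ be its observations on the same blocks. The quantity
$I(Y_A;Y_D|Y_B)$ is a signed sum of four differential entropies, and Lemma
\ref{ent} applies to each of them. For the Gaussian chain the formula of that lemma
is exact, with a matrix $\Sigma^*$ in place of $\Sigma$.

By Proposition \ref{cov}, the entries of $\Sigma-\Sigma^*$ are
$O(\eta^{\de_2}(n/\ell_2)^{2\nu})=O(M^4\eta^{\de_2})$. On the segment joining
$1+\Sigma$ to $1+\Sigma^*$, the entries of the inverse matrix are at most $1$ in
absolute value. Hence
\[
|\ln\det(1+\Sigma)-\ln\det(1+\Sigma^*)|\le CN^2M^4\eta^{\de_2}\le CM^8\eta^{\de_2}.
\]
Applying Proposition \ref{reduce} to both chains, we conclude that
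\[
I(\si_A;\si_D|\si_B)=I(\si^*_A;\si^*_D|\si^*_B)
+O\big(M^{-\ga}+M^{24}\eta+M^8\eta^{\de_2}\big).
\]
The error is $O(\eta^\de)$ with $\de=\ga\de_2/25$. Finally,
\[
I(\si^*_A;\si^*_D|\si^*_B)=\frac12\ln
\frac{\det T_{|A|+|B|}\,\det T_{|B|+|D|}}{\det T_{|B|}\,\det T_{|A|+|B|+|D|}},
\qquad T_j=T_j\big(|1-e^{i\theta}|^{-\al}\big),
\]
since the amplitude $a$ cancels in the ratio. Substituting \eqref{FH} and using
$1/n\le\eta$, we obtain \eqref{asI}. \qed

\section{Block entropy. Proof of Theorems \ref{main} and \ref{cross}}\label{secmain}
Put $R_n=E_n-\frac{\al^2}8\ln n$. Theorem \ref{ratio} with $|A|=|D|=t$ and
$|B|=m-t$ gives
\begin{equation}\label{second}
|R_{m-t}-2R_m+R_{m+t}|\le C\eta(n)^\de,\qquad n\le m-t\le m+t\le4n .
\end{equation}
Let $q_n=(R_{4n}-R_n)/(3n)$ and $r_m=R_m-R_n-(m-n)q_n$, so that $r_n=r_{4n}=0$.
Choose $m\in[n,4n]$ which maximizes $|r_m|$, and let $t$ be the distance from $m$
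to the nearer endpoint. Then \eqref{second} gives $2|r_m|\le|r_m|+C\eta(n)^\de$.
Therefore
\begin{equation}\label{affine}
R_m=R_n+(m-n)q_n+O\big(\eta(n)^\de\big),\qquad n\le m\le4n .
\end{equation}
We compute $R_{4n}-R_{2n}$ from \eqref{affine} at the scales $n$ and $2n$. As
$\eta(2n)\le2\eta(n)$, this gives $|q_n-q_{2n}|\le C\eta(n)^\de/n$. By
\eqref{bounds}, $q_n\to0$ as $n\to\infty$. Since $\de<1$,
\[
|q_n|\le C\sum_{j\ge0}\frac{(2^j\eta(n))^\de}{2^jn}\le\frac{C\eta(n)^\de}n ,
\]
and \eqref{affine} becomes
\begin{equation}\label{osc}
|R_m-R_n|\le C\eta(n)^\de\le Cg(\sqrt n)^\de+C(n/\xi)^\de,\qquad n\le m\le4n .
\end{equation}

Let $\bt=\bt_c$, so that $\xi=\infty$. If $\al<1/2$, the right-hand side of
\eqref{osc} is bounded by a negative power of $n$. Summing over dyadic scales shows
that $R_n$ converges at a power rate, which is \eqref{asS} with a new $\de$. If
$\al\le1/2$, the right-hand side tends to zero. Since $s_n$ is nonincreasing,
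\[
\frac{E_{n+t}-E_n}t\le s_n-s\le\frac{E_n-E_{n-t}}t .
\]
We take $t=\lfloor\ep n\rfloor$, use \eqref{osc}, and let first $n\to\infty$ and
then $\ep\to0$. This yields \eqref{ass} and proves Theorem \ref{main}.

Now let $\bt\le\bt_c$ and $n\le\xi$. Summing \eqref{osc} over dyadic scales gives
\[
|R_n|\le C+C\sum_{2^j\le n}g(2^{j/2})^\de .
\]
This is $O(1)$ for $\al<1/2$ and $o(\ln n)$ for $\al=1/2$, uniformly in $\bt$. For
$n>\xi$, Theorem \ref{order} gives $0\le E_n-E_{\lfloor\xi\rfloor}\le C$. This
proves both formulae for $E_n$ in Theorem \ref{cross}. Finally, $\ln\xi=\al^{-1}\ln\chi$,
and for $\al<1/2$ it is known that $c\le(\bt_c-\bt)\chi\le C$ \cite{A,AF}. This
gives \eqref{Einf}. \qed

\end{document}
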